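\documentclass[final,3p,times]{elsarticle}
\biboptions{comma,sort&compress}
\usepackage{amsmath,amssymb}

\newcommand{\MTau}{M_{\tau}}
\newcommand{\tth}{_{\mathrm{th}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{frontmatter}

\title{Dispersive approach to QCD: model--independent bounds on
$\tau$~lepton hadronic decay in vector and axial--vector channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The dispersive description of the inclusive $\tau$~lepton hadronic decay is
extended from one model spectral density to all densities allowed by
positivity. The accuracy~$\eps$ with which the Adler function is known on an
arc away from the timelike axis is converted into an explicit two--sided bound
on the decay rate. The bound holds in vector and axial--vector channels, at any
loop level, and for any form of quark--hadron duality violation. The best
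possible bound is determined for $\eps\to0$. Its half--width is
$\frac{4\pi^3}{3\sqrt{3}}R(\MTau^2)\,[\kappa\ln(1/\eps)]^{-3}$, where $\kappa$
depends only on the arc and on the hadronic production threshold.
\end{abstract}

\end{frontmatter}

Dispersion relations tie the hadronic observables, which are measured at
timelike momenta, to the functions which Quantum Chromodynamics~(QCD) predicts
away from the timelike axis. For the hadronic vacuum polarization function they
take the form
\begin{equation}
\label{PDisp}
\Pi(q^2)-\Pi(q_0^2)=(q^2-q_0^2)\int_{m^2}^{\infty}
\frac{R(s)\,ds}{(s-q^2)(s-q_0^2)},
\qquad
R(s)=\frac{1}{\pi}\im\Pi(s+i0_{+}),
\end{equation}
and for the Adler function~\cite{Adler}
\begin{equation}
\label{DDisp}
D(Q^2)=-\frac{d\,\Pi(-Q^2)}{d\ln Q^2}
=Q^2\int_{m^2}^{\infty}\frac{R(s)\,ds}{(s+Q^2)^2},
\end{equation}
where $Q^2=-q^2$ and $m$ is the hadronic production threshold. Unitarity adds
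one more nonperturbative constraint, $R(s)\ge0$. In what follows $R$ is called
\emph{admissible} if $R(s)\,ds$ is a positive measure on $s\ge m^2$ for which
the integral~(\ref{DDisp}) converges. Arbitrarily narrow resonances are thus
allowed.

The dispersive approach to QCD of Nesterenko and
Papavassiliou~\cite{DQCD1,PRD88} expresses these functions through one spectral
density~$\rho(\sigma)$. In particular, for $s\ge m^2$
\begin{equation}
\label{RDQCD}
R(s)=\Bigl(1-\frac{m^2}{s}\Bigr)^{3/2}
+\int_{s}^{\infty}\rho(\sigma)\,\frac{d\sigma}{\sigma}.
\end{equation}
Only the perturbative part of $\rho(\sigma)$ can be calculated, and
Refs.~\cite{PRD88,Nest14} adopt the one--loop model
\begin{equation}
\label{RhoMod}
\rho(\sigma)=\frac{4}{\beta_0}\,\frac{1}{\ln^2(\sigma/\Lambda^2)+\pi^2}
+\frac{\Lambda^2}{\sigma},
\qquad \beta_0=9.
\end{equation}

\smallskip

The inclusive $\tau$~lepton hadronic decay in vector~(V) and axial--vector~(A)
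channels is characterized by~\cite{BNP}
\begin{equation}
\label{DeltaDef}
R_{\tau,\mathrm{V/A}}^{J=1}=\frac{3}{2}|V_{\mathrm{ud}}|^2S_{\mathrm{EW}}
\bigl(\Delta^{\mathrm{V/A}}+\delta'_{\mathrm{EW}}\bigr),
\qquad
\Delta=\int_{\chi}^{1}w(x)R(x)\,dx,
\qquad
w(x)=2(1-x)^2(1+2x).
\end{equation}
Here $V_{\mathrm{ud}}$ is the quark mixing matrix element, $S_{\mathrm{EW}}$ and
$\delta'_{\mathrm{EW}}$ are the electroweak corrections,
$\MTau\simeq1.777\,$GeV, and $\chi=m^2/\MTau^2$, with
$m_{\mathrm{V}}^2\simeq0.075\,\mbox{GeV}^2$ and
$m_{\mathrm{A}}^2\simeq0.288\,\mbox{GeV}^2$~\cite{Nest14}. From now on the channel
label is omitted and all functions are written in terms of $x=s/\MTau^2$ and
$z=q^2/\MTau^2$, so that $D(z)=-z\,\Pi'(z)$. For every admissible~$R$ the Cauchy
formula gives
\begin{equation}
\label{Contour}
\Delta=-\frac{1}{\pi}\re\int_{0}^{\pi}z\,w(z)\,\Pi(z)\,d\varphi,
\qquad z=e^{i\varphi}.
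\end{equation}
The integrations over $x$ and $\varphi$ may be interchanged here because
$|x-z|\ge(1+x)|1-z|/2$ and $w(1)=0$.

Nesterenko~\cite{Nest14} found that the model~(\ref{RhoMod}) describes the
OPAL~\cite{OPAL12} and ALEPH~\cite{ALEPH14} data in both channels with
$\Lambda\simeq410$--$420\,$MeV (see also Ref.~\cite{Nest15}). This outcome depends
on the choice of~$\rho(\sigma)$, as was stressed in Ref.~\cite{PRD88}, but the
size of that dependence was left open. The analyses based on the operator product
expansion~(OPE) face a similar problem, since the OPE fails near the endpoint
$z=1$ of the contour~(\ref{Contour}), see Ref.~\cite{PQW}. The resulting duality
violation is either argued to be negligible~\cite{Pich} or fitted with an
ansatz~\cite{Boito}. The method of Ref.~\cite{CGP} needs no ansatz, but it bounds
the deviation from the OPE from below. Positivity has recently been used to bound
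spectral integrals from both sides~\cite{BJO,Lawrence,Causal,MT,Lehner},
including a toy model of $\tau$~decay~\cite{Causal}. Those bounds are computed
numerically for a given finite set of Euclidean data. On the mathematical side,
the closest results are Pleijel's inequality and its analogs~\cite{Pleijel}, which
estimate the end of the contour through the value of~$\Pi$ at one point and do
not improve as the input becomes more accurate, and the Tauberian theorems with
logarithmic remainders~\cite{Tauber}, which give the order of the error.

This paper presents two results. The first is a closed--form bound on~$\Delta$
that covers all admissible~$R$ and tends to zero together with the error of the
input. The second is the exact asymptotic width of the best possible bound,
including its constant. To the best of my knowledge, neither has been obtained
before.

\smallskip

Let $\Pi\tth$ be a theoretical expression for the hadronic vacuum polarization
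function. It may be given by Eqs.~(\ref{PDisp}) and~(\ref{RDQCD}) at any loop
level, or by a truncated OPE (with the pion pole subtracted in the axial--vector
channel). Let $D\tth=-z\,\Pi\tth'$, let $\Delta\tth$ be defined by
Eq.~(\ref{Contour}), and write $\delta\Pi=\Pi-\Pi\tth$, $\delta D=D-D\tth$,
$\delta\Delta=\Delta-\Delta\tth$. Denote by $U$ the open upper half--disk with
diameter $1/3<z<3$. The first result is the following.

\emph{Let $\Pi\tth$ be analytic in~$U$ and at the points $e^{i\varphi}$,
$0<\varphi\le\pi$. Let it be real at $z=-1$ and satisfy $\im\Pi\tth\le\pi R_{*}$
in~$U$. Let $0<\eps<R_{*}$ and $0<\vartheta<2\arctan\frac12$. Then every
admissible~$R$ with}
\begin{equation}
\label{Hyp}
|\delta D(e^{i\varphi})|\le\eps,
\qquad \vartheta\le\varphi\le\pi,
\end{equation}
\emph{obeys}
\begin{equation}
\label{Bound}
|\delta\Delta|\le\Bigl(\frac{8}{\pi}+2\vartheta^3\Bigr)\eps+E,
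\qquad
E=96\,R_{*}\,\lambda^3(\vartheta)\,\Phi(L),
\end{equation}
\emph{where $L=\ln(2R_{*}/\eps-1)$ and}
\begin{equation}
\label{PhiDef}
\lambda(\varphi)=\frac{\tan(\varphi/2)}{1-4\tan^2(\varphi/2)},
\qquad
\Phi(L)=\sum_{n=1}^{\infty}
\frac{2p_n+(p_n^2+3)\,e^{-nL}}{(p_n^2+1)(p_n^2+9)},
\qquad
p_n=\frac{2nL}{\pi}.
\end{equation}
The first term of Eq.~(\ref{Bound}) is the ordinary propagation of the
error~(\ref{Hyp}). The term $E$ bounds the entire contribution of the sector
$|\varphi|<\vartheta$, where $\Pi\tth$ is not assumed to be accurate at all.

For the second result, let $K$ be any compact simple smooth arc that is symmetric
about the real axis and does not meet $[0,\infty)$. Examples are a segment of the
spacelike axis and the arc~(\ref{Hyp}) together with its mirror image. Let
$\omega(z)$ be the harmonic measure of~$K$, that is, the bounded continuous
function which equals~$1$ on~$K$, vanishes on the cut $[\chi,\infty)$, and is
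harmonic elsewhere. Put
\begin{equation}
\label{KappaDef}
\kappa=\lim_{y\to0_{+}}\frac{\omega(1+iy)}{y}>0,
\qquad
\ell=\ln\frac{1}{\eps}.
\end{equation}

\emph{Let $\Pi\tth$ satisfy Eq.~(\ref{PDisp}) with a function $R\tth(x)$ that is
bounded and continuous for $x\ge\chi$ and is not less than $c\,(1-\chi/x)^{a}$
for some $c>0$, $a\ge0$. Let $\delta\Delta_{+}$ and $\delta\Delta_{-}$ be the
supremum and the infimum of $\delta\Delta$ over all admissible~$R$ with
$|\delta D|\le\eps$ on~$K$. Then}
\begin{equation}
\label{Sharp}
\delta\Delta_{\pm}=\pm\frac{4\pi^3}{3\sqrt{3}}\,
\frac{R\tth(1)}{(\kappa\ell)^3}\,\bigl[1+o(1)\bigr],
\qquad \eps\to0.
\end{equation}
These conditions are met by the model~(\ref{RhoMod}), and by Eq.~(\ref{RDQCD}) at
any loop level whenever its last term is continuous, bounded, and nonnegative.
The magnitude of the leading term in Eq.~(\ref{Sharp}) equals the known amplitude
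of duality violation for a comb of equidistant narrow resonances~\cite{Comb}, if
the spacing in~$x$ is set to $2\pi/(\kappa\ell)$. Equation~(\ref{Sharp}) therefore
identifies the worst case among all admissible spectra.

The derivations below use standard facts of function theory~\cite{Ransford,Garnett},
chiefly the extended maximum principle: if $f$ is bounded and analytic in a
domain, $H$ is bounded and harmonic there, and $\limsup(\ln|f|-H)\le0$ at all but
finitely many boundary points, then $\ln|f|\le H$ throughout. It is applied only
to bounded domains.

\smallskip

To derive Eq.~(\ref{Bound}), choose the real subtraction constant so that
$\delta\Pi(-1)=0$. This does not affect Eq.~(\ref{Contour}). Since
$\delta D=i\,d(\delta\Pi)/d\varphi$ on the unit circle, $|\delta\Pi|\le\pi\eps$ on
the arc~(\ref{Hyp}). Put $W(z)=(1-z)^3(1+z)$, so that $W'=-w$. After integration
by parts, the contribution of this arc to $\delta\Delta$ becomes
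\begin{equation}
\label{Far}
\frac{1}{\pi}\re\biggl[i\,W(e^{i\vartheta})\,\delta\Pi(e^{i\vartheta})
+\int_{\vartheta}^{\pi}W\,\delta D\,d\varphi\biggr].
\end{equation}
Here $|W|=16\sin^3(\varphi/2)\cos(\varphi/2)\le2\varphi^3$ and
$\int_0^{\pi}|W|\,d\varphi=8$, which gives the first term of Eq.~(\ref{Bound}).

In the remaining sector $\delta\Pi$ need not be bounded. However, positivity
gives $\im\Pi\ge0$ in the upper half--plane, whence $\im\delta\Pi\ge-\pi R_{*}$
in~$U$. The function
\begin{equation}
\label{SDef}
S(z)=\frac{\delta\Pi(z)}{\delta\Pi(z)+2\pi iR_{*}}
\end{equation}
is therefore analytic in~$U$ and satisfies $|S|\le1$. On the part of the
arc~(\ref{Hyp}) that lies in~$U$ one has $|S|\le\eps/(2R_{*}-\eps)=e^{-L}$. The
contribution of the sector to $\delta\Delta$ equals
\begin{equation}
\label{Near}
2R_{*}\im\int_{0}^{\vartheta}z\,w(z)\,\frac{S(z)}{1-S(z)}\,d\varphi.
\end{equation}

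Let $v=(z-1)/(z+1)$ and $V=v/(1+4v^2)$. The domain $U$ is the upper half of the
disk $|v|<1/2$. The variable $V$ maps it conformally onto the upper half--plane and
sends $e^{i\varphi}$ to $i\lambda(\varphi)$. In the half--plane slit from
$i\lambda(\vartheta)$ to $i\infty$, the function
$(2/\pi)\im\sinh^{-1}[V/\lambda(\vartheta)]$ is bounded and harmonic. It equals~$1$
on the slit and~$0$ on the real axis. The maximum principle in the slit half--disk
then yields
\begin{equation}
\label{SBound}
|S(e^{i\varphi})|\le e^{-2L\psi/\pi},
\qquad
\psi=\arcsin\frac{\lambda(\varphi)}{\lambda(\vartheta)},
\qquad 0<\varphi<\vartheta.
\end{equation}
On the unit circle $|w|\le24\sin^2(\varphi/2)\le24\lambda^2$ and
$d\varphi\le2\,d\lambda$. Hence the modulus of expression~(\ref{Near}) does not
exceed
\begin{equation}
\label{NearInt}
96R_{*}\lambda^3(\vartheta)\int_{0}^{\pi/2}
\frac{\sin^2\!\psi\,\cos\psi\,d\psi}{e^{2L\psi/\pi}-1}
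=96R_{*}\lambda^3(\vartheta)\sum_{n=1}^{\infty}\int_{0}^{\pi/2}
\frac{\cos\psi-\cos3\psi}{4}\,e^{-p_n\psi}\,d\psi.
\end{equation}
The last integrals are the terms of the series~(\ref{PhiDef}), which proves
Eq.~(\ref{Bound}). Since $\sin^2\!\psi\cos\psi\le\psi^2$, the $n$th term is at most
$2/p_n^3$. In particular, $E\le24\,\zeta(3)\,R_{*}[\pi\lambda(\vartheta)/L]^3$.

\smallskip

The constant in Eq.~(\ref{Sharp}) originates in an auxiliary inequality. If
$S(\zeta)$ is analytic for $\im\zeta>0$ and $|S(\zeta)|\le e^{-\im\zeta}$, then
\begin{equation}
\label{Lemma}
\bigl|J[S]\bigr|\le\frac{\pi^3}{9\sqrt{3}},
\qquad
J[S]=\im\int_{0}^{\infty}\frac{S(iy)}{1-S(iy)}\,y^2\,dy.
\end{equation}
This is a form of H\"ormander's one--sided Bohr inequality~\cite{Hormander}, which
is also related to Littmann's extremal majorants~\cite{Littmann}. A direct proof
is given here for completeness.

Put $\alpha=\pi(1-1/\sqrt{3})$, $S_0(\zeta)=e^{i(\alpha+\zeta)}$, and
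$h(y)=S_0(iy)/[1-S_0(iy)]^2=1/\{4\sinh^{2}[(y-i\alpha)/2]\}$. Expansion in powers
of~$S_0$ gives
\begin{equation}
\label{Sums}
J[S_0]=2\sum_{n=1}^{\infty}\frac{\sin n\alpha}{n^3}=\frac{\pi^3}{9\sqrt{3}},
\qquad
\re\int_0^{\infty}y^2h(y)\,dy=2\sum_{n=1}^{\infty}\frac{\cos n\alpha}{n^2}
=\frac{(\pi-\alpha)^2}{2}-\frac{\pi^2}{6}=0.
\end{equation}
For $S\not\equiv S_0$ define $\Psi$ by
\begin{equation}
\frac{1}{\Psi}=\frac{1-S}{(1-S_0)(1-S/S_0)}
=\frac{1}{1-S_0}+\frac{1}{1-S/S_0}-1.
\end{equation}
Each of the last two fractions has real part at least~$1/2$, so that
$\re\Psi\ge0$. Also, $\Psi(iy)$ is bounded as $y\to\infty$. The Herglotz
representation of~$\Psi$ therefore has no linear term:
\begin{equation}
\Psi(iy)=iC+\int_{-\infty}^{\infty}
\Bigl(\frac{1}{y+it}+\frac{it}{1+t^2}\Bigr)d\nu(t),
\end{equation}
with $C$ real, $\nu\ge0$, and $\int d\nu/(1+t^2)<\infty$. The modulus of the bracket
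is at most $(y+1/y)/(1+t^2)$, so the integrals over $y$ and $t$ may be
interchanged. At $\zeta=iy$ one has $S/(1-S)-S_0/(1-S_0)=-h\Psi$. The imaginary
terms of~$\Psi$ that do not depend on~$y$ drop out by Eq.~(\ref{Sums}). Using
$h(-y)=\overline{h(y)}$, one obtains
\begin{equation}
J[S]-J[S_0]=-\int I(t)\,d\nu(t),
\qquad
I(t)=\im\int_0^{\infty}\frac{y^2h(y)}{y+it}\,dy
=\frac{1}{2i}\int_{-\infty}^{\infty}\frac{y^2h(y)}{y+it}\,dy.
\end{equation}

It remains to show that $I(t)\ge0$. Summing the residues at $y=i(\alpha+2\pi n)$
gives $\int_{-\infty}^{\infty}h(y)e^{ipy}dy=-b(\pi p)$, where
$b(\xi)=\xi e^{\xi/\sqrt{3}}/\sinh\xi$. For $t\gtrless0$ insert
$1/(y+it)=\mp i\int_0^{\infty}e^{\pm ip(y+it)}dp$ and integrate twice by parts
in~$p$:
\begin{equation}
I(t)=\pm\frac{t^2}{2}\int_0^{\infty}e^{-p|t|}\,\beta(\pm\pi p)\,dp,
\qquad
\beta(\xi)=1+\frac{\xi}{\sqrt{3}}-b(\xi).
\end{equation}
Since $I(t)$ is continuous at $t=0$, it suffices to check that
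$\xi\beta(\xi)\ge0$. This is evident for $\xi\le-\sqrt{3}$. For $\xi>-\sqrt{3}$
the function $\beta$ has the sign of $\ln[(1+\xi/\sqrt{3})/b(\xi)]$. The latter
vanishes at $\xi=0$ and has the derivative
\begin{equation}
\label{Lang}
\mathcal{L}(\xi)-\frac{\xi}{3+\sqrt{3}\,\xi},
\qquad
\mathcal{L}(\xi)=\coth\xi-\frac{1}{\xi}
=\sum_{n=1}^{\infty}\frac{2\xi}{\xi^2+\pi^2n^2}.
\end{equation}
This derivative is nonnegative. For $\xi<0$ this follows from
$|\mathcal{L}|\le|\xi|/3$. For $0<\xi\le5$, Jensen's inequality with the weights
$6/(\pi n)^2$ gives $\mathcal{L}\ge\xi/(3+\xi^2/5)\ge\xi/(3+\xi)$. For $\xi>5$ one
has $\mathcal{L}>4/5>1/\sqrt{3}$. Thus $J[S]\le J[S_0]$. The substitution
$S(\zeta)\to\overline{S(-\bar\zeta)}$ reverses the sign of~$J$, which completes the
proof of Eq.~(\ref{Lemma}).

\smallskip

One can now show that no admissible~$R$ exceeds the limits~(\ref{Sharp}). Take a
real point $z_0\in K$ and set $\delta\Pi(z_0)=0$, so that $\delta\Pi=O(\eps)$
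on~$K$. For $\eps\le1$ the condition $|\delta D(z_0)|\le\eps$ bounds
$\int R\,dx/(x-z_0)^2$. By Eq.~(\ref{PDisp}) and positivity, $\delta\Pi$ is then
bounded on each compact subset of the cut plane, uniformly in $R$ and~$\eps$. For
$0<\eta<1$ the set $\omega\ge\eta$ is such a subset. The maximum principle in the
domain $\eta<\omega<1$ gives
\begin{equation}
\label{Global}
|\delta\Pi(z)|\le C_{\eta}\,\eps^{\,\omega(z)-\eta}
\qquad\mbox{for}\quad\omega(z)\ge\eta,
\end{equation}
with $C_{\eta}$ independent of $R$ and~$\eps$.

Fix any $R_{*}>R\tth(1)$. The function $\im\Pi\tth/\pi$ is the Poisson integral
of~$R\tth$, so it is less than $R_{*}$ in a small upper half--disk $U'$ centered at
$z=1$. Choose $U'$ so that its closure avoids $K$ and the threshold. In~$U'$ the
function~(\ref{SDef}) satisfies both $|S|\le1$ and $|S|\le|\delta\Pi|/(\pi R_{*})$.
For small enough~$\eps$, Eq.~(\ref{Global}) then implies
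$\ln|S|\le-\ell\max(\omega-2\eta,0)$. Let $\omega_{\eta}$ be the harmonic function
in~$U'$ with the boundary values $\max(\omega-2\eta,0)$. One more application of
the maximum principle gives
\begin{equation}
\label{Local}
|S(z)|\le e^{-\ell\omega_{\eta}(z)},\qquad z\in U'.
\end{equation}
Both $\omega$ and $\omega_{\eta}$ vanish on the diameter of~$U'$, and they differ by
at most~$2\eta$. By the reflection principle, the normal derivative
$\kappa_{\eta}$ of $\omega_{\eta}$ at $z=1$ tends to~$\kappa$ as $\eta\to0$.

Fix a small~$\eta$, and choose $\vartheta$ so that $e^{i\varphi}\in U'$ and
$\omega_{\eta}(e^{i\varphi})\ge\kappa_{\eta}\varphi/2$ for $0<\varphi\le\vartheta$.
On the rest of the semicircle $\omega$ has a positive minimum. By
Eq.~(\ref{Global}), taken with a smaller~$\eta$ if necessary, that part
contributes to $\delta\Delta$ at most a constant times a positive power of~$\eps$.
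The part $\varphi<\vartheta$ is given by Eq.~(\ref{Near}). Substitute there
$\varphi=y/(\kappa_{\eta}\ell)$ and note that $z\,w(z)=-6\varphi^2+O(\varphi^3)$.
After multiplication by~$\ell^3$ the integrand is dominated by a constant times
$y^2/(e^{y/2}-1)$.

Now take any sequence $\eps\to0$ and any corresponding admissible functions~$R$.
By Montel's theorem the functions $S(\exp[\zeta/(\kappa_{\eta}\ell)])$ converge
along a subsequence, locally uniformly in $\im\zeta>0$. By Eq.~(\ref{Local}) their
limit satisfies $|S_{\infty}(\zeta)|\le e^{-\im\zeta}$. Dominated convergence and
Eq.~(\ref{Lemma}) give, along this subsequence,
\begin{equation}
\label{Upper}
\lim\ell^3|\delta\Delta|=\frac{12R_{*}}{\kappa_{\eta}^3}\bigl|J[S_{\infty}]\bigr|
\le\frac{4\pi^3}{3\sqrt{3}}\,\frac{R_{*}}{\kappa_{\eta}^3}.
\end{equation}
The sequence was arbitrary, so the same bound holds for
$\limsup\ell^3|\delta\Delta_{\pm}|$. Letting $\eta\to0$ and $R_{*}\to R\tth(1)$
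proves one half of Eq.~(\ref{Sharp}).

\smallskip

The other half requires admissible functions that attain these limits. They are
obtained by replacing a part of $R\tth$ with a smoothed comb of resonances, which
is a weighted version of Clark's measures~\cite{Clark}. The function
$z(u)=\chi-[(1-u)/(1+u)]^2$ maps the unit disk onto the cut plane. The point
$u=e^{i\psi}$ corresponds to $x(\psi)=\chi+\tan^2(\psi/2)$. Define
$\psi_1\in(0,\pi)$ by $x(\psi_1)=1$ and fix a small $\eta>0$. Two ingredients are
needed, both independent of~$\eps$.

The first is a trigonometric polynomial $P(\psi)=\sin^{2j}\!\psi\;P_1(\cos\psi)$,
of some degree~$d$, such that
\begin{equation}
\label{PCond}
0\le\frac{P(\psi)}{x'(\psi)}\le R\tth\bigl(x(\psi)\bigr)
\quad(0<\psi<\pi),
\qquad
\frac{P(\psi_1)}{x'(\psi_1)}\ge(1-\eta)R\tth(1).
\end{equation}
For any integer $j>a+1/2$ the function $F=R\tth\,x'/\sin^{2j}\!\psi$ tends to
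infinity at $\psi=0$ and $\psi=\pi$. Hence $\tilde F=\min[F,F(\psi_1)]$ is
continuous and positive on $[0,\pi]$. The Weierstrass theorem supplies a polynomial
$P_1$ with $(1-\eta)\tilde F\le P_1\le\tilde F$, which gives Eq.~(\ref{PCond}).

The second is a finite Blaschke product
$B_0(u)=\prod_k(u-u_k)/(1-\bar u_ku)$, with zeros symmetric about the real axis,
and a number $\gamma>0$ such that
\begin{equation}
\label{BCond}
|B_0|\le e^{-\gamma}\quad\mbox{on }K,
\qquad
\frac{d\arg B_0}{dx}\le\frac{\gamma\kappa}{1-2\eta}\quad\mbox{at }\psi=\psi_1.
\end{equation}
To find it, note that $\min[\omega/(1-\eta),1]$ is superharmonic in the disk and
vanishes on its boundary. By the Riesz representation theorem it equals
$\int\ln|(1-\bar u'u)/(u-u')|\,d\mu(u')$, where $\mu$ is a finite positive
symmetric measure on the curve $\omega=1-\eta$. Approximate $\mu$ weakly by
symmetric sums of equal point masses $1/\gamma'$ placed at points~$u_k$ of this
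curve. The potentials of these sums are $\ln(1/|B_0|)/\gamma'$. The curve is at a
positive distance from $K$ and from the unit circle. Hence the potentials tend
to~$1$ uniformly on~$K$, and their normal derivatives at $z=1$ tend to
$\kappa/(1-\eta)$. By the Cauchy--Riemann equations the normal derivative of
$\ln(1/|B_0|)$ is $d\arg B_0/dx$, and Eq.~(\ref{BCond}) follows.

For a large integer~$N$ put
\begin{equation}
B(u)=u^{d+1}B_0^N(u)\Bigl(\frac{u-u_0}{1-u_0u}\Bigr)^{3},
\qquad
B(e^{i\psi})=e^{i\Theta(\psi)},
\qquad \Theta(-\psi)=-\Theta(\psi).
\end{equation}
As $u_0$ runs over $(-1,1)$, the phase of the last factor at $\psi_1$ runs over
$(0,3\pi)$. Therefore $\Theta(\psi_1)$ can be given any value modulo~$2\pi$, with
$u_0$ confined to a compact subinterval that does not depend on~$N$. With
$t=1-\eta$, define
\begin{equation}
\label{Extremal}
R=R\tth+\delta R,
\qquad
\delta R\bigl(x(\psi)\bigr)=\frac{2P(\psi)}{x'(\psi)}
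\sum_{n=1}^{\infty}t^n\cos n\Theta(\psi).
\end{equation}
The Poisson kernel $1+2\sum t^n\cos n\Theta$ is positive, so $R$ is admissible by
Eq.~(\ref{PCond}).

Regard $P$ as a Laurent polynomial in~$u$. Then $PB/u$ is analytic in the disk, and
the dispersion integral reduces to a single residue:
\begin{equation}
\label{Residue}
\int_{\chi}^{\infty}\frac{\delta R(x)\,dx}{x-z}
=\oint_{|u|=1}\frac{P}{z(u)-z}\,\frac{tB}{1-tB}\,\frac{du}{iu}
=\frac{2\pi P}{u\,z'(u)}\,\frac{tB}{1-tB}\,\bigg|_{z(u)=z}.
\end{equation}
Differentiation shows that $|\delta D|\le CNe^{-\gamma N}$ on~$K$, with $C$
independent of~$N$. The condition $|\delta D|\le\eps$ is thus satisfied for some
$N=(\ell/\gamma)[1+o(1)]$.

On the other hand,
$\delta\Delta=\sum_nt^n\int_{-\psi_1}^{\psi_1}f\,e^{in\Theta}d\psi$ with
$f=w(x(\psi))P(\psi)$. At the endpoints $f=f'=0$ and $f''=12\,x'^2P$. The function
$\Theta'/N$ is bounded away from zero and is bounded together with each of its
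derivatives, uniformly in~$N$. Four integrations by parts give
\begin{equation}
\label{Lower}
\delta\Delta=-24\,\frac{P}{x'}\Bigl(\frac{d\Theta}{dx}\Bigr)^{-3}
\sum_{n=1}^{\infty}\frac{t^n\sin n\Theta}{n^3}\,\bigg|_{\psi=\psi_1}+O(N^{-4}).
\end{equation}
By Eq.~(\ref{BCond}), $d\Theta/dx\le\kappa\ell\,[1+o(1)]/(1-2\eta)$ at~$\psi_1$.
Choose $\Theta(\psi_1)=\mp\alpha$ modulo~$2\pi$, let $\eps\to0$, and then let
$\eta\to0$. Equations~(\ref{Sums}) and~(\ref{PCond}) yield
$\liminf(\pm\ell^3\delta\Delta_{\pm})\ge4\pi^3R\tth(1)/(3\sqrt{3}\,\kappa^3)$.
This completes the proof of Eq.~(\ref{Sharp}).

The same contour integral shows that $\int x^k\delta R\,dx=0$ for $k=0,\dots,j$,
because $x^kP$ is again a trigonometric polynomial of degree at most~$d$. Since $j$
may be arbitrarily large, Eq.~(\ref{Sharp}) cannot be improved by requiring any
finite number of these moments to vanish, as one does in imposing sum rules of
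Weinberg type.

\smallskip

For a spacelike segment $K=[-y_2,-y_1]$, the Schwarz--Christoffel map of the upper
half--plane onto a rectangle gives
\begin{equation}
\frac{1}{\kappa}=\int_{-y_1}^{\chi}
\biggl[\frac{(1-\chi)(1+y_1)(1+y_2)}{(\chi-z)(z+y_1)(z+y_2)}\biggr]^{1/2}dz.
\end{equation}
For the arc~(\ref{Hyp}), put $T=\tan(\vartheta/2)$ and $v_0=(1-\chi)/(1+\chi)$. By
the maximum principle, $\kappa$ decreases if the cut is extended to the whole real
axis and increases if it is shortened to $[\chi,1/\chi]$. In these two cases
$\omega$ is proportional to the imaginary part of $\int_0^v(T^2+v^2)^{-1/2}dv$ and
of $\int_0^v[(T^2+v^2)(v_0^2-v^2)]^{-1/2}dv$, respectively. It follows that
\begin{equation}
1\le\pi\kappa T\le\sqrt{1+T^2/v_0^2}.
\end{equation}
Thus, when $\eps\to0$ and then $\vartheta\to0$, the explicit bound~(\ref{Bound})
exceeds the best possible one only by the factor
$18\sqrt{3}\,\zeta(3)/\pi^3\simeq1.21$ times $R_{*}/R\tth(1)$.

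\begin{table}[t]
\caption{Upper bounds on the term $E$~(\ref{Bound}), which limits the contribution
of the sector $|\arg q^2|<\vartheta$ to $\delta\Delta$ in either channel, for
$R_{*}=1.4$. The first three terms of the series~(\ref{PhiDef}) are kept, the others
are replaced by $2/p_n^3$, and the values of $\Phi$ and $E$ are rounded upwards.}
\label{Tab:E}
\vskip2mm
\centerline{\begin{tabular}{cccccc}
\hline
$\eps$\rule[-4pt]{0pt}{14pt} & $L$ & $\Phi(L)$ &
$E$ $(\vartheta=0.1)$ & $E$ $(\vartheta=0.2)$ & $E$ $(\vartheta=0.3)$ \\
\hline
$10^{-1}$\rule{0pt}{11pt} & 3.296 & 0.094 & 0.0017 & 0.015 & 0.059 \\
$10^{-2}$ & 5.631 & 0.0317 & 0.00056 & 0.0049 & 0.020 \\
$10^{-3}$ & 7.937 & 0.0140 & 0.00025 & 0.0022 & 0.0087 \\
\hline
\end{tabular}}
\end{table}

\smallskip

These results can be applied directly to the analysis of Ref.~\cite{Nest14}. For
the model~(\ref{RhoMod})
\begin{equation}
\label{RModel}
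R\tth=\Bigl(1-\frac{m^2}{s}\Bigr)^{3/2}+r(s)+\frac{\Lambda^2}{s},
\qquad
r(s)=\frac{4}{9}\biggl[\frac{1}{2}
-\frac{1}{\pi}\arctan\frac{\ln(s/\Lambda^2)}{\pi}\biggr].
\end{equation}
For $\Lambda\le420\,$MeV one has $0<r(s)<0.261$ above either threshold, so that
$R\tth<1.261+(\Lambda^2-m^2)/s$. The last term is negative in the axial--vector
channel and is less than $0.0322/x$ in the vector one. In the latter case the
Poisson integral of $1/x$ over $x\ge\chi$ satisfies
\begin{equation}
-\frac{1}{\pi}\im\frac{\ln(1-z/\chi)}{z}
\le\frac{\sqrt{\pi^2+\ln^2(|z|/\chi)}}{\pi|z|}<3.93,
\qquad z\in U,
\end{equation}
because the middle expression decreases with~$|z|$ and $|z|>1/3$. Hence $R_{*}=1.4$
is valid in both channels. The corresponding values of~$E$ are listed in
Table~\ref{Tab:E}.

For comparison, the ALEPH values $R_{\tau,\mathrm{V}}=1.782\pm0.009$ and
$R_{\tau,\mathrm{A}}=1.694\pm0.010$~\cite{ALEPH14} (the latter includes the pion)
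correspond to errors of $0.006$ and $0.007$ in~$\Delta$. If the Adler function is
known to within $0.01$ outside the sector $|\arg q^2|<0.2$, then this sector
contributes less than $0.005$ to~$\delta\Delta$, whatever the hadronic spectrum may
be. For the same angle the total bound~(\ref{Bound}) is $0.031$ at $\eps=10^{-2}$
and $0.005$ at $\eps=10^{-3}$.

The bound also controls the QCD scale parameter. Since $r(s)$ grows with~$\Lambda$,
one has
$\MTau^2\,\partial\Delta\tth/\partial\Lambda^2\ge\int_{\chi}^{1}w(x)\,dx/x$. This
integral exceeds $5.8$ in the vector channel and $3.1$ in the axial--vector one. The
solution for~$\Lambda$ is therefore unique, and a shift of $0.005$ in~$\Delta$ moves
$\Lambda\simeq410\,$MeV by less than $4\,$MeV and $7\,$MeV, respectively.

The same accuracy on the spacelike axis alone is far from sufficient. In the vector
channel at $\Lambda=409\,$MeV~\cite{Nest14} one has $\Lambda^2>3m^2/2$, so that
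Eq.~(\ref{RModel}) gives $R\tth\ge1$. Adding
$\delta R=\cos[3\ln(x-\chi)+\phi]$ thus leaves $R$ admissible. Euler's beta integral
yields
\begin{equation}
\sup_{Q^2>0}|\delta D|\le\frac{3\pi}{\sinh3\pi}<0.0016,
\qquad
\max_{\phi}\delta\Delta=
\frac{12(1-\chi)^3\,|2+2\chi+3i|}{|(1+3i)(2+3i)(3+3i)(4+3i)|}>0.16.
\end{equation}
Agreement with the Adler function to within $0.0016$ at all spacelike momenta is
therefore compatible with a shift of $\Delta^{\mathrm{V}}$ by more than $25$ times
its experimental error.

The accuracy~$\eps$ on the arc remains an input, which is not derived here from QCD,
and no new fit to the data has been made. Given this input, Eq.~(\ref{Bound})
encloses the inclusive $\tau$~lepton hadronic decay rate in both channels with no
assumption on the true spectral density beyond the positivity of~$R(s)$.
Equation~(\ref{Sharp}) gives the narrowest enclosure that dispersion relations and
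positivity can provide as $\eps\to0$.

\end{document}
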